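# On Poincaré Series of Singular Vector Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnold asked whether the Poincaré series of the numbers of moduli of jets is rational for all germs outside a set of infinite codimension. The answer is shown to be negative for vector fields in every dimension $n\geqslant 3$, and for Hamiltonian vector fields with $n\geqslant 2$ degrees of freedom. In dimension $3$, one explicit $15$-jet forces the series to be a rational function plus a polynomial multiple of a theta series. The proofs follow stabilizers order by order, in a way that resembles the power series method of Chen and Merker.

*[Sections 1 and 2 contain all the main statements and can be read alone.]*

## 1. Introduction

Most local classification problems of analysis have infinitely many moduli. To count them, one truncates Taylor series at order $k$, counts the moduli $m(k)$ of the resulting jet, and forms the *Poincaré series* $\sum m(k)\,t^k$. When a normal form depends on finitely many arbitrary functions, this series is rational, and its pole at $t=1$ records how many functions occur and in how many variables.

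Arnold asked how general this picture is [1, Problem 1994-24].

**Question 1.1.** *Is the Poincaré series rational for almost all germs, that is, outside a set of infinite codimension in the space of Taylor series?*

His test cases include Riemannian metrics, mappings, vector fields at a singular point, and Hamiltonian vector fields at a singular point.

The known general results are positive, and they concern regular points. Sarkisyan [11] proved rationality on certain open domains of the infinite jet space. Kruglikov and Lychagin [8] proved it at generic points of an irreducible, formally integrable differential equation, for algebraic pseudogroups acting transitively on the base. Kruglikov [7] computed many of these series and discussed the extension to singular strata. These theorems discard a set of *finite* codimension, and Question 1.1 asks what happens inside it. We know of no earlier counterexample.

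Our method resembles the work of Chen and Merker on parabolic surfaces [5]. They select a branch by the vanishing of relative invariants, and they normalize a power series at one point, in successive loops. At each loop they recompute the stabilizer. A group parameter is consumed when its coefficient, a relative invariant, is nonzero, and it survives otherwise. They exclude *mixed types*, where an invariant vanishes at a point without vanishing nearby.

We run similar loops on mixed types, with an infinite-dimensional group. There are now infinitely many parameters, indexed by monomials, and the Poincaré series records how long each one survives. Two phenomena appear.

- For vector fields, the coefficient which consumes a parameter can be a quadratic function of its exponents. The survivors are then indexed by the integer points of a parabola.
- For Hamiltonians, the coefficients are resonance denominators. A parameter of degree $D$ can then survive a number of loops which grows like a fractional power of $D$.

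Several ingredients are classical. The bookkeeping of Section 3 is the kernel part of the spectral sequence of normal form theory [2, 10]. Denef and Lipshitz [6] used the fact that differential operators acting on monomials encode Diophantine equations. Section 6 uses Birkhoff's normalization [3]. Lemma 7.2 adapts Poincaré's argument against the existence of uniform integrals [9, Ch. V].

## 2. Presentation of the Results

Let $\mathbb K=\mathbb R$ or $\mathbb C$. Germs may be formal or analytic, and $\mathfrak m$ is the maximal ideal at the origin. We consider two of Arnold's problems.

**(V)** Vector fields on $\mathbb K^n$ vanishing at $0$, modulo diffeomorphisms fixing $0$. Here $J^k$ is the space of their $k$-jets.

**(H)** Hamiltonians $H\in\mathfrak m^2$ on $\mathbb K^{2n}$, modulo symplectic diffeomorphisms fixing $0$. Here $J^k:=\mathfrak m^2/\mathfrak m^{k+1}$. Using jets of the Hamiltonian vector field would only shift $k$ by one.

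**Definition 2.1.** For a germ $f$, let $m_f(k)$ be the codimension in $J^k$ of the orbit of $j^kf$, and set
$$P_f(t):=\sum_k m_f(k)\,t^k .$$

The words "number of moduli" may also mean the *modality* $\mu_f(k)$. This is the least $\mu$ such that some neighborhood of $j^kf$ is covered by finitely many semialgebraic families of orbits, each with at most $\mu$ parameters. We treat this reading too, and set
$$P^{\rm mod}_f(t):=\sum_k\mu_f(k)\,t^k .$$

**Definition 2.2.** A set of germs has *infinite codimension* if its images in the spaces $J^k$ lie in algebraic subsets whose codimensions tend to infinity.

For **(V)**, take $n\geqslant3$ and coordinates $(z,u,v)$, where $v=(v_1,\dots,v_{n-2})$. Put
$$E:=\sum_l v_l\,\partial_{v_l},\qquad A:=u^4\,(u\,\partial_u-E),\qquad B:=-\,u^8E,$$
and consider the model
$$\boxed{\;X:=\frac{z^3\,\partial_z+z\,A+B}{1+u\,z^2}\;}$$

**Theorem 2.3.** *For every vector field $f$ having the same $15$-jet as $X$:*

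**(1)** *There is a rational function $R_f$ such that*
$$P_f(t)=R_f(t)+t^{14}(1+t+t^2)\sum_{e\geqslant0\ \text{or}\ e\leqslant-5}\binom{e^2+4e+n-3}{n-3}\,t^{\,2e^2+9e};$$

**(2)** *$P_f$ is not rational;*

**(3)** *When $n\geqslant4$, the series $P_f^{\rm mod}$ is not rational either.*

As $e$ runs over $\mathbb Z$, the number $2e^2+9e+10$ runs once over all triangular numbers. Hence for $n=3$,
$$P_f(t)=\text{rational}+t^4(1+t+t^2)\sum_{l\geqslant0}t^{\,l(l+1)/2}.$$

For **(H)**, take $n\geqslant2$, canonical coordinates $(q_l,p_l)$, and $I_l:=q_lp_l$. Fix real numbers $\lambda_3,\dots,\lambda_n$ linearly independent over $\mathbb Q$. Let $\mathcal H$ be the class of Hamiltonians whose $4$-jet is
$$\boxed{\;I_1I_2+\lambda_3I_3+\cdots+\lambda_nI_n\;}$$
Define integers $\sigma(k)$ by
$$\sum_k\sigma(k)\,t^k=\frac{1+t}{(1-t)^4\,(1-t^2)^{n-2}}.$$

**Theorem 2.4.** *Within the class $\mathcal H$:*

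**(1)** *There are $c>0$ and $k_0$, depending only on $n$, such that every $H\in\mathcal H$ satisfies*
$$m_H(k)-\sigma(k)\geqslant c\,k^{\,n-2/3}\qquad(k\geqslant k_0);$$

**(2)** *Every finite jet of an element of $\mathcal H$ is the jet of an analytic $H\in\mathcal H$ satisfying*
$$m_H(k)-\sigma(k)=O\big(k^{\,n-1/2}\big);$$

**(3)** *For every such $H$, neither $P_H$ nor $P_H^{\rm mod}$ is rational.*

The estimate in **(2)** is the typical behavior. It holds as soon as certain Taylor coefficients each avoid one value, determined by the coefficients of lower degree.

In both theorems, the $k$-jets of germs with a nonrational series fill an affine subspace of $J^k$ whose codimension does not depend on $k$.

**Corollary 2.5.** *Question 1.1 has a negative answer for vector fields in every dimension $n\geqslant3$, and for Hamiltonian vector fields with $n\geqslant2$ degrees of freedom. If moduli are counted by modality, the answer is negative for $n\geqslant4$ and $n\geqslant 2$ respectively.* ∎

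A power series with integer coefficients which converges in the unit disc is either rational or has the unit circle as a natural boundary (Pólya–Carlson [4]). Our coefficients are bounded by $\dim J^k$, so all the nonrational series above have this natural boundary.

## 3. Counting Moduli by Progressive Stabilizers

In both problems, $J^k$ is a Lie algebra, for the Lie bracket or for the Poisson bracket. The tangent space to the orbit of $j^kf$ is the image of $\operatorname{ad}f\colon J^k\to J^k$. Consequently,
$$m_f(k)=\dim\ker\big(\operatorname{ad}f\colon J^k\to J^k\big).\tag{3.1}$$
We compute this kernel one order at a time.

Let $\mathcal E=\bigoplus_{D\geqslant0}\mathcal E_D$ be a graded vector space with finite-dimensional pieces. For a graded subspace $N$, write $\operatorname{Hilb}N:=\sum_D\dim N_D\,t^D$. Let $L=L_0+L_1+\cdots$ be a formal linear operator, where $L_j$ raises degrees by $2+j$.

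**Definition 3.1.** An element $Y_0\in\mathcal E_D$ *survives to order* $r\geqslant0$ if there are $Y_j\in\mathcal E_{D+j}$, $1\leqslant j\leqslant r$, such that $L(Y_0+\cdots+Y_r)$ has no term of degree $\leqslant D+2+r$.

The survivors form graded subspaces
$$\ker L_0=N^0\supset N^1\supset N^2\supset\cdots,$$
and $N^r$ depends only on $L_0,\dots,L_r$. This chain plays the role of the chain of stabilizers in [5].

**Lemma 3.2.** *The kernel of $L$ on $\mathcal E/\mathcal E_{>k}$ has dimension*
$$\dim\mathcal E_k+\dim\mathcal E_{k-1}+\sum_{D+r=k-2}\dim N^r_D.\tag{3.2}$$
*The generating series of these dimensions is*
$$(1+t)\operatorname{Hilb}\mathcal E+t^2\sum_{r\geqslant0}t^r\operatorname{Hilb}N^r.\tag{3.3}$$

*Proof.* Filter the kernel by the degree of the lowest term. For $D=k-1$ and $D=k$, every element of $\mathcal E_D$ lies in the kernel. For $D\leqslant k-2$, the possible lowest terms of degree $D$ form $N_D^{k-2-D}$, by definition. ∎

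Next, we compare the two ways of counting moduli.

**Lemma 3.3.** *Let $\mathcal C$ be the class of all germs with a given $\ell$-jet. For $f\in\mathcal C$ and $k\geqslant\ell$,*
$$\min_{f'\in\mathcal C}m_{f'}(k)-\dim J^\ell\ \leqslant\ \mu_f(k)\ \leqslant\ m_f(k).$$

*Proof.* A transversal to the orbit of $j^kf$ has dimension $m_f(k)$ and meets all nearby orbits. This gives the upper bound.

The $k$-jets of $\mathcal C$ form an affine space of dimension $\dim J^k-\dim J^\ell$ through $j^kf$. Every orbit meeting it has dimension at most $\dim J^k-\min_{\mathcal C}m_{f'}(k)$. To cover an open piece of this affine space, one needs at least as many parameters as the difference of these two dimensions. ∎

## 4. Vector Fields: Five Loops and a Parabola

Here $\mathcal E_D$, for $D\geqslant1$, is the space of vector fields with homogeneous coefficients of degree $D$, and $L:=\operatorname{ad}X$.

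The model $X$ has terms of degrees $3,6,9,\dots$ only. In Definition 3.1, corrections of degree not congruent to $D$ modulo $3$ can therefore be discarded, and
$$N^{3j}=N^{3j+1}=N^{3j+2}.$$
In this section we write $Y=Y_0+Y_1+\cdots$ with $Y_j$ of degree $D+3j$.

### 4.1. The equations of the stabilizer

Put $s:=1/z$, of degree $-1$. We compute with formal sums of homogeneous elements of $\mathbb K[u,v][s,s^{-1}]$, with degrees bounded below. A homogeneous element is a polynomial in $(z,u,v)$ exactly when it contains no positive power of $s$. Since $z^3\partial_z=-z\,\partial_s$,
$$X=\frac{V}{s+u/s},\qquad\text{where}\qquad V:=-\,\partial_s+A+s\,B.$$

Decompose $Y$ uniquely as
$$Y=W+\varphi\,X,\qquad W(z)=0.$$
Then $W=\sum W_j$ and $\varphi=\sum\varphi_j$, with $W_j$ of degree $D+3j$ and $\varphi_j$ of degree $D-3+3j$. Terms with negative index are zero. The Leibniz rule gives
$$[X,Y]=\frac{1}{s+u/s}\,\Big([V,W]+\big(V\varphi+s^{-1}W(u)\big)\,X\Big),$$
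and $[V,W]$ annihilates $z$. Hence $[X,Y]$ has no term of degree $\leqslant D+2+3r$ if and only if, for $0\leqslant j\leqslant r$,
$$\begin{aligned}\partial_sW_j&=[A,W_{j-1}]+s\,[B,W_{j-2}],\\ \partial_s\varphi_j&=A\varphi_{j-1}+s\,B\varphi_{j-2}+s^{-1}\,W_{j-1}(u).\end{aligned}\tag{$\mathrm E_j$}$$

We must also require $Y_0,\dots,Y_r$ to be polynomial. Multiplication by the unit $1+uz^2$ does not affect this requirement, and
$$(1+uz^2)\,Y=(1+uz^2)\,W+\varphi\,(z^3\partial_z+zA+B).$$
So the requirement reads, for $0\leqslant j\leqslant r$,
$$\deg_s\varphi_j\leqslant3,\qquad \deg_s\big(W_j+s^{-2}u\,W_{j-1}+s^{-1}\varphi_{j-1}A+\varphi_{j-2}B\big)\leqslant0.\tag{$\mathrm R_j$}$$

Below, we repeatedly use the fact that the $s$-derivative of a Laurent polynomial has no term in $s^{-1}$.

### 4.2. First loop

By $(\mathrm E_0)$, both $W_0$ and $g:=\varphi_0$ are independent of $s$. Then $(\mathrm R_0)$ holds. Thus $N^0$ consists of the fields
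$$Y_0=W_0+g(u,v)\,z^3\partial_z,$$
where $W_0$ is a polynomial field on the $(u,v)$-space vanishing at $0$.

Induction on $(\mathrm E_j)$ gives $\deg_sW_j\leqslant j$ and $\deg_s\varphi_j\leqslant j$. The term $s^{-1}W_{j-1}(u)$ then has degree at most $j-2$ in $s$. Therefore the coefficient $h_j$ of $s^j$ in $\varphi_j$ satisfies
$$h_0=g,\qquad j\,h_j=A\,h_{j-1}+B\,h_{j-2}.\tag{4.1}$$

### 4.3. Second loop

The absence of a term in $s^{-1}$ in $(\mathrm E_1)$ forces $W_0(u)=0$. The coefficient of $s$ in $W_1$ is $[A,W_0]$, and $(\mathrm R_1)$ forces it to vanish. So $W_1$ is independent of $s$.

Conversely, under these two conditions on $W_0$, we may take $W_1:=0$ and $\varphi_1:=s\,h_1$.

The fields on the $(u,v)$-space which annihilate $u$ are spanned by the $u^aZ_b$, where $Z_b$ is a field on the $v$-space with $[E,Z_b]=b\,Z_b$. We have
$$[A,u^aZ_b]=(a-b)\,u^{a+4}Z_b,\qquad [B,u^aZ_b]=-\,b\,u^{a+8}Z_b.\tag{4.2}$$
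Hence in $N^3$, the polynomial $g$ is arbitrary, and $W_0$ is any combination of fields $u^bZ_b$ with $b\geqslant0$.

### 4.4. Third loop

By $(\mathrm E_2)$, up to a field independent of $s$,
$$W_2=s\,[A,W_1]+\tfrac12s^2\,[B,W_0].$$
The other terms in the second condition of $(\mathrm R_2)$ contain no positive power of $s$. So $W_2$ is independent of $s$, and $[B,W_0]=0$. By (4.2), $W_0$ is a linear field on the $v$-space.

Conversely, for such a $W_0$ and any $g$, we may take $W_1:=W_2:=0$ and $\varphi_j:=s^jh_j$. This describes $N^6$.

**Observation 4.1.** *The series $\operatorname{Hilb}N^0$, $\operatorname{Hilb}N^3$, $\operatorname{Hilb}N^6$ are rational.*

Indeed, $N^0$ and $N^6$ differ from free $\mathbb K[u,v]$-modules of finite rank by finite-dimensional spaces. In $N^3$, the fields $u^bZ_b$ have degree $2b+1$ and form a space whose dimension is a polynomial in $b$. ∎

### 4.5. Fourth loop

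So far, no condition has been imposed on $g$. The absence of a term in $s^{-1}$ in $(\mathrm E_3)$ forces $W_2(u)=0$. The coefficient of $s$ in $W_3$ is $[A,W_2]$, so the coefficient of $s$ in the second condition of $(\mathrm R_3)$ gives
$$[A,W_2]+h_2\,A+h_1\,B=0.\tag{4.3}$$
Apply this field to the function $u$. Since $A(u)=u^5$ and $B(u)=W_2(u)=0$, we get $h_2=0$. By (4.1), this means
$$(A^2+B)\,g=0.\tag{4.4}$$

Let $g=u^a\,\gamma(v)$, with $\gamma$ homogeneous of degree $b$, and set $e:=a-b$. Then
$$A\,g=e\,u^4g,\qquad (A^2+B)\,g=\big(e(e+4)-b\big)\,u^8g.$$
The solutions of (4.4) are therefore spanned by those $u^a\gamma(v)$ whose exponents lie on a parabola:
$$a=e^2+5e,\qquad b=e^2+4e\qquad(e\geqslant0\ \text{ or }\ e\leqslant-5).\tag{4.5}$$
The restriction on $e$ expresses that $a,b\geqslant0$.

Conversely, take such a $g$ with $e\neq-8$, and put
$$W_0:=W_1:=0,\qquad W_2:=\frac{e}{e+8}\,u^8g\,E,\qquad W_3:=s\,[A,W_2],\qquad\varphi_j:=s^jh_j.$$
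Since $[A,E]=0$, we find $[A,W_2]=e\,u^{12}g\,E=-h_1B$, which is (4.3). All the conditions $(\mathrm E_j)$ and $(\mathrm R_j)$ with $j\leqslant3$ now hold. Thus $g\,z^3\partial_z\in N^9$.

This field has degree $a+b+3=2e^2+9e+3$, and $\gamma$ ranges over a space of dimension $\binom{b+n-3}{n-3}$. The value $e=-8$ and the linear fields $W_0$ affect only finitely many degrees. We have proved:

**Proposition 4.2.** *Up to a polynomial in $t$,*
$$\operatorname{Hilb}N^9=t^3\sum_{e\geqslant0\ \text{or}\ e\leqslant-5}\binom{e^2+4e+n-3}{n-3}\,t^{\,2e^2+9e}.\qquad∎$$

### 4.6. Fifth loop

Condition $(\mathrm R_4)$ requires $h_4=0$. Since $h_2=0$, the recurrence (4.1) gives $h_3=\frac13BAg$ and $h_4=\frac1{12}ABAg$. Moreover,
$$ABA\,\big(u^a\gamma\big)=-\,e\,b\,(e+12)\,u^{a+16}\,\gamma .$$
Different pairs $(a,b)$ cannot cancel each other. On the parabola (4.5), the coefficient vanishes only for $e=0$ and $e=-12$.

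**Proposition 4.3.** *The space $N^{12}$ is finite-dimensional.* ∎

## 5. Vector Fields: The Poincaré Series

*Proof of Theorem 2.3.* **(1)** Let $j^{15}f=j^{15}X$. The operators $\operatorname{ad}f$ and $\operatorname{ad}X$ have the same components $L_0,\dots,L_{12}$, hence the same spaces $N^0,\dots,N^{12}$. By (3.1), the series $P_f$ is given by (3.3), which we split in three.

- The term $(1+t)\operatorname{Hilb}\mathcal E$ and the terms with $r\leqslant8$ are rational, by Observation 4.1.
- The terms with $r=9,10,11$ add up to $t^{11}(1+t+t^2)\operatorname{Hilb}N^9$.
- The spaces $N^r$ with $r\geqslant12$ may depend on $f$. They form a decreasing chain of finite-dimensional graded spaces, which is eventually constant. Their total contribution is therefore rational.

Proposition 4.2 now gives the formula.

**(2)** Write $P_f-R_f=\sum\theta(k)\,t^k$. The gaps between consecutive exponents $2e^2+9e$ tend to infinity. So there are indices $k_i\to\infty$ with $\theta(k_i)\neq0$, each immediately preceded by a run of zeros whose length tends to infinity. The coefficients of a rational series eventually satisfy a linear recurrence with constant coefficients, which excludes this.

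**(3)** In (3.2), the terms with $r\geqslant12$ contribute at most $\dim N^{12}$. Hence $m_f(k)-m_{f'}(k)$ is bounded, uniformly in $k$ and in all $f'$ having the same $15$-jet. By Lemma 3.3, the coefficients of $P_f^{\rm mod}-R_f$ are $\theta(k)+O(1)$.

If they satisfied a linear recurrence, they would be bounded along the indices $k_i$, because they are bounded on the preceding runs. But for $n\geqslant4$, the binomial coefficients tend to infinity, so $\theta(k_i)\to\infty$. ∎

**Corollary 5.1.** *Statements* **(1)** *and* **(2)** *also hold for germs of diffeomorphisms modulo conjugation, for every germ having the same $15$-jet as the time-one map of $X$.*

*Proof.* At each jet order, the exponential is an equivariant bijection from fields without linear part to diffeomorphisms tangent to the identity, and it commutes with truncation. Corresponding jets have the same stabilizer. In both actions, the codimension of an orbit equals the dimension of the stabilizer. ∎

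## 6. Hamiltonians: Normalization with Denominators

We choose the sign of the Poisson bracket so that $\{I_l,q_l\}=q_l$ and $\{I_l,p_l\}=-p_l$.

### 6.1. Removing the nondegenerate variables

Put $Q:=\sum_{l\geqslant3}\lambda_lI_l$. The operator $\operatorname{ad}Q$ is diagonal on monomials. By the independence of the $\lambda_l$, its kernel is
$$S:=\mathbb K[q_1,p_1,q_2,p_2,I_3,\dots,I_n],\qquad\deg I_l=2.$$

Let $H\in\mathcal H$. For $d=5,6,\dots$ in turn, remove the monomials of degree $d$ outside $S$. This is done by the time-one flow of a unique homogeneous Hamiltonian of degree $d$ in the image of $\operatorname{ad}Q$. When $n=2$, there is nothing to do. We obtain a formally equivalent Hamiltonian
$$Q+F,\qquad F=F_0+F_1+\cdots,\qquad F_0=I_1I_2,\qquad F_j\in S_{4+j}.$$

**Observation 6.1.** *The coefficient of $q_1^aq_2^b$ in $F$ equals its coefficient in $H$ plus a quantity determined by the terms of $H$ of degree less than $a+b$.* ∎

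On $J^k$, the diagonal operator $\operatorname{ad}Q$ commutes with the nilpotent operator $\operatorname{ad}F$. The kernel of their sum is thus the intersection of their kernels. Apply Lemma 3.2 to $\mathcal E:=S\cap\mathfrak m^2$ and $L_j:=\operatorname{ad}F_j$. Since $\sigma(k)=\dim S_k+\dim S_{k-1}$, we get, for $k\geqslant3$,
$$m_H(k)-\sigma(k)=\sum_{D+r=k-2}\dim N_D^r.\tag{6.1}$$

### 6.2. Weights

For $\alpha\in\mathbb Z^2$, let $x^\alpha$ be the product over $l=1,2$ of $q_l^{\alpha_l}$ if $\alpha_l\geqslant0$, and of $p_l^{-\alpha_l}$ otherwise. Its degree is $|\alpha|:=|\alpha_1|+|\alpha_2|$. The $x^\alpha$ form a basis of $S$ over $\mathbb K[I]:=\mathbb K[I_1,\dots,I_n]$.

The product of $x^\alpha$ with a rational function of $I$ is said to have *weight* $\alpha$. For $f$ of weight $\alpha$ and $G=G(I)$,
$$\{G,f\}=(\alpha_1\partial_1G+\alpha_2\partial_2G)\,f,\qquad\partial_l:=\partial/\partial I_l.\tag{6.2}$$
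In particular, elements of weight zero commute with each other, and
$$\{F_0,f\}=\omega_\alpha\,f,\qquad\omega_\alpha:=\alpha_1I_2+\alpha_2I_1.$$
It follows that $N^0_D=\mathbb K[I]_D$ for $D\geqslant2$.

Let $\widehat S$ be the Poisson algebra obtained from $S$ by inverting all the $\omega_\alpha$ with $\alpha\neq0$. It is graded by degree and by weight. An element *has a pole along* $\omega_\alpha$ if one of its coefficients in the basis $(x^\beta)$ does.

### 6.3. The normalizing series

We construct $\chi=\chi_1+\chi_2+\cdots$, with $\chi_j\in\widehat S$ of degree $2+j$, so that $\exp(\operatorname{ad}\chi)F$ has weight zero.

Suppose $\chi_1,\dots,\chi_{j-1}$ are known. Let $T_j$ be the part of degree $4+j$ of
$$\exp\big(\operatorname{ad}(\chi_1+\cdots+\chi_{j-1})\big)\,F,$$
and let $T_{j,\alpha}$ be its component of weight $\alpha$. The part of degree $4+j$ of $\exp(\operatorname{ad}\chi)F$ is $T_j+\{\chi_j,F_0\}$. It has weight zero if we set
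$$\chi_j:=\sum_{\alpha\neq0}\frac{T_{j,\alpha}}{\omega_\alpha}.\tag{6.3}$$

The weights in $F_j$, for $j\geqslant1$, satisfy $|\alpha|\leqslant4+j\leqslant5j$. Weights add under brackets. By induction, those in $T_j$ and $\chi_j$ also satisfy $|\alpha|\leqslant5j$.

**Lemma 6.2.** *Fix $r\geqslant1$. Let $\Omega$ be the product of the $\omega_\alpha$ with $0<|\alpha|\leqslant5r$. Then for $1\leqslant j\leqslant r$,*
$$T_j\in\Omega^{-(2j-2)}S,\qquad\chi_j\in\Omega^{-(2j-1)}S,$$
*and $\operatorname{ad}\chi_j$ maps $\Omega^{-a}S$ into $\Omega^{-a-2j}S$ for every $a\geqslant0$.*

*Proof.* Since $\{\Omega,\Omega\}=0$, the Leibniz rule gives
$$\{\Omega^{-a}S,\ \Omega^{-b}S\}\subset\Omega^{-a-b-1}S.$$
So for each $j$, the second claim implies the third. The first implies the second, by (6.3).

We prove the first by induction. The element $T_j$ is a linear combination of terms
$$\operatorname{ad}\chi_{j_1}\cdots\operatorname{ad}\chi_{j_p}\,F_i,\qquad j_1+\cdots+j_p+i=j,\qquad\text{all }j_\nu<j.$$
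If $i\geqslant1$, such a term lies in $\Omega^{-2(j-i)}S\subset\Omega^{-(2j-2)}S$. If $i=0$, the innermost bracket is
$$\{\chi_{j_p},F_0\}=-\sum_{\alpha\neq0}T_{j_p,\alpha}\ \in\ \Omega^{-(2j_p-2)}S,$$
and the whole term again lies in $\Omega^{-(2j-2)}S$. ∎

## 7. Hamiltonians: How Long Does a Parameter Survive?

### 7.1. The lower bound

**Lemma 7.1.** *With $r$ and $\Omega$ as in Lemma 6.2, every homogeneous $G\in\Omega^{2r}\,\mathbb K[I]$ belongs to $N^r$.*

*Proof.* By (6.2), $G$ commutes with $\exp(\operatorname{ad}\chi)F$. Hence $\exp(-\operatorname{ad}\chi)G$ commutes with $F$. For $j\leqslant r$, Lemma 6.2 and its bracket inclusion, which holds for all integers $a,b$, show that the term of degree $\deg G+j$ of this series lies in $\Omega^{2r-2j}S\subset S$. These polynomial terms are the corrections required by Definition 3.1. ∎

*Proof of Theorem 2.4* **(1)**. There is an absolute constant $C_0$ with $\deg\Omega^{2r}\leqslant C_0r^3$. In (6.1), keep only the indices $r$ such that
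$$1\leqslant r\leqslant\big(k/2C_0\big)^{1/3}\qquad\text{and}\qquad D=k-2-r\ \text{ is even}.$$
For large $k$, their number is at least a constant times $k^{1/3}$. For each of them, $D-\deg\Omega^{2r}$ is even and at least $k/4$. Lemma 7.1 then bounds $\dim N^r_D$ below by a constant times $k^{n-1}$. All the constants depend only on $n$. ∎

### 7.2. The upper bound

Call $\alpha$ *admissible* if $\alpha_1$ and $\alpha_2$ are positive and coprime. The corresponding linear forms $\omega_\alpha$ are pairwise nonproportional. Put
$$\Delta:=I_1\partial_1-I_2\partial_2.$$

**Lemma 7.2.** *Let $\alpha$ be admissible, and suppose that some $\chi_j$ with $j\leqslant r$ has a pole along $\omega_\alpha$. Then $\omega_\alpha$ divides $\Delta G$ for every $G\in N^r_D$.*

*Proof.* Take the least such $j$. The elements of $\widehat S$ without a pole along $\omega_\alpha$ form a Poisson subalgebra $\mathcal O$. It contains $S$ and $\chi_1,\dots,\chi_{j-1}$, hence also $T_j$.

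Complete $G$ by its corrections from Definition 3.1. Apply $\exp\operatorname{ad}(\chi_1+\cdots+\chi_{j-1})$ to the result and to $F$. We get two series with terms in $\mathcal O$,
$$G'=G+G_1'+\cdots,\qquad F'=F_0+F_1'+\cdots,$$
whose bracket has no term of degree $\leqslant D+2+j$. By construction, $F'_i$ has weight zero for $i<j$, and $F'_j=T_j$.

For $1\leqslant i<j$, induction on the equation of degree $D+2+i$ gives $\{F_0,G_i'\}=0$, so $G'_i$ has weight zero. The equation of degree $D+2+j$ then reduces to
$$\{F_0,G'_j\}+\{T_j,G\}=0.$$
By (6.2), its component of weight $\beta\neq0$ reads
$$G'_{j,\beta}=(\beta_1\partial_1G+\beta_2\partial_2G)\,\frac{T_{j,\beta}}{\omega_\beta}.$$

Choose $\beta$ so that $T_{j,\beta}/\omega_\beta$ has a pole along $\omega_\alpha$. Since $T_j\in\mathcal O$, this $\beta$ is a multiple of $\alpha$. The left side has no pole along $\omega_\alpha$, so $\omega_\alpha$ divides $\alpha_1\partial_1G+\alpha_2\partial_2G$. We conclude from $\alpha_1\neq 0$ and the identity
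$$I_1\,(\alpha_1\partial_1G+\alpha_2\partial_2G)=\alpha_1\,\Delta G+\omega_\alpha\,\partial_2G.\qquad∎$$

It remains to see that these poles do occur.

**Assertion 7.3.** *Let $\alpha$ be admissible with $j:=|\alpha|-4\geqslant1$. Fix the terms of $H$ of degree less than $|\alpha|$. Then $\chi_j$ has a pole along $\omega_\alpha$, except for at most one value of the coefficient $c_\alpha$ of $q_1^{\alpha_1}q_2^{\alpha_2}$ in $H$.*

*Proof.* The only monomial of $S$ of weight $\alpha$ and degree $|\alpha|$ is $x^\alpha$. Moreover, $T_j-F_j$ depends only on $F_0,\dots,F_{j-1}$. By Observation 6.1,
$$T_{j,\alpha}=\big(c_\alpha+\rho(I)\big)\,x^\alpha,$$
where the rational function $\rho$ is determined by the fixed terms. If $(c_\alpha+\rho)/\omega_\alpha$ had no pole along $\omega_\alpha$ for two values of $c_\alpha$, then by subtraction neither would $1/\omega_\alpha$. ∎

*Proof of Theorem 2.4* **(2)**. Start from a prescribed $\ell$-jet, with $\ell\geqslant4$, viewed as a polynomial. Degree by degree, add terms $c_\alpha x^\alpha$ for all admissible $\alpha$ with $|\alpha|>\ell$. Choose each $c_\alpha\in\{0,1\}$ different from the exceptional value of Assertion 7.3. The resulting series $H$ converges near $0$.

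Coprime pairs have positive density. So there is $c_1>0$ such that, for large $r$, at least $c_1r^2$ admissible $\alpha$ satisfy $\ell<|\alpha|\leqslant r+4$. By Lemma 7.2, all the corresponding $\omega_\alpha$ divide $\Delta G$ whenever $G\in N^r_D$.

As a polynomial in $I$, the element $\Delta G$ has degree at most $D/2\leqslant k/2$. Hence there is a constant $C_1$ such that $r\geqslant C_1\sqrt k$ forces $\Delta G=0$, that is,
$$G\in\mathbb K[I_1I_2,\,I_3,\dots,I_n].$$

We now split the sum (6.1).

- For $r\geqslant C_1\sqrt k$, there are at most $k$ terms, each of size $O(k^{n-2})$.
- For $r<C_1\sqrt k$, there are $O(\sqrt k)$ terms, each at most $\dim\mathbb K[I]_D=O(k^{n-1})$.

The total is $O(k^{n-1/2})$. ∎

*Proof of Theorem 2.4* **(3)**. Let $\varepsilon(k)$ denote either $m_H(k)-\sigma(k)$ or $\mu_H(k)-\sigma(k)$. The bound in **(1)** is uniform on $\mathcal H$. By **(1)**, **(2)** and Lemma 3.3, there are positive constants $c'$ and $C'$ such that, for large $k$,
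$$c'\,k^{\,n-2/3}\leqslant\varepsilon(k)\leqslant C'\,k^{\,n-1/2}.$$
As $t\to1^-$, the sum $\sum\varepsilon(k)\,t^k$ therefore lies between positive multiples of $(1-t)^{-n-1/3}$ and $(1-t)^{-n-1/2}$. A rational function would have a pole of integer order at $t=1$, but $[\,n+\frac13,\ n+\frac12\,]$ contains no integer. Since $\sum\sigma(k)\,t^k$ is rational, neither $P_H$ nor $P_H^{\rm mod}$ is. ∎

## 8. Remaining Cases

Both mechanisms need stabilizers of unbounded dimension. They cannot occur for Riemannian metrics, where the isotropy group of a jet embeds in the orthogonal group.

The arguments above do not decide the following cases.

**Question 8.1.** *Is the Poincaré series rational outside a set of infinite codimension for vector fields in the plane, for Hamiltonians with one degree of freedom, or for mappings under right-left equivalence? Is the modality series rational outside such a set for vector fields in dimension $3$?*
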